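\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}
\def\calc{\mathcal{C}}
\def\calg{\mathcal{G}}
\def\cala{\mathcal{A}}
\def\calw{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraic knots and averages of Casson--Gordon invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedden, Kirk and Livingston that the algebraically slice linear combinations of algebraic knots have infinite rank in the topological concordance group. The proof averages the Casson--Gordon invariant over characters, and needs no information about its values on torus knots.
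\end{abstract}

\maketitle

\section{Introduction}

Rudolph~\cite{Ru} asked in 1976 whether there are any linear relations among the concordance classes of algebraic knots, the knots that arise as links of plane curve singularities. Signatures rule out relations among positive torus knots, as Litherland showed~\cite{Li1}. Livingston and Melvin~\cite{LM1} then found a non-trivial combination of algebraic knots that is algebraically slice. Miyazaki~\cite{Miy} proved that their knot is not ribbon, and Hedden, Kirk and Livingston~\cite{HKL} finally proved that it is not slice, as part of a general independence theorem. Here we derive that theorem from the formal properties of Casson--Gordon invariants by a counting argument.

Write $\calc$ for the topological (locally flat) concordance group and $\calc\to\calg$ for Levine's map to the algebraic concordance group~\cite{Le}. Knots in the kernel of this map are called {\em algebraically slice}. Theorems 1, 2 and 3 are the principal results of~\cite{HKL}.

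\medskip

\noindent{\bf Theorem 1.} {\em If $\cala\subset\calc$ is the span of the algebraic knots, then the kernel of $\cala\to\calg$ contains a free abelian group of infinite rank.}

\medskip

Connected sums will be written additively, with $-K$ the reversed mirror image of $K$. For a positive odd integer $q$, the $(2,q)$--torus knot is $T_{2,q}$, the $(2,q)$--cable of $K$ is $K_{2,q}$, and the $(2,q)$--cable of the trefoil is $T_{2,3;2,q}$. When $q>12$, both $T_{2,q}$ and $T_{2,3;2,q}$ are algebraic~\cite{EN}. The next statement concerns the example of Livingston and Melvin.

\medskip

\noindent{\bf Theorem 2.} {\em The knot
$$T_{2,3;2,13}+T_{2,15}-T_{2,3;2,15}-T_{2,13}$$
represents an element of infinite order in the kernel of $\calc\to\calg$.}

\medskip

Theorem 1 is contained in the following more precise result.

\medskip

\noindent{\bf Theorem 3.} {\em Let $q_1<q_2<\cdots$ be the primes greater than $11$. The knots $T_{2,q_i}$ and $T_{2,3;2,q_i}$, $i\ge 1$, together form a linearly independent set in $\calc$. The algebraically slice classes in their span form a free abelian group with basis
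$$\{T_{2,3;2,q_n}+T_{2,q_1}-T_{2,3;2,q_1}-T_{2,q_n}\}_{n\ge 2}.$$}

The version for cables of arbitrary knots, \cite[Theorems 6.4 and 6.5]{HKL}, is proved below as Theorem~\ref{main}, under a weaker hypothesis on the companions.

\medskip

The method can be described in a few lines. If a connected sum is slice, then its Casson--Gordon invariant vanishes on the group of $\zz/p$--valued characters that kill some unknown metabolizer. Suppose that no summand has determinant divisible by $p^2$. Since the linking form is zero on the metabolizer, this group of characters maps {\em onto} the character group of each summand. Averaging over it therefore gives the sum of the averages for the separate summands, whatever the metabolizer may be. In this way we obtain a homomorphism on a subgroup of $\calc$. When it is evaluated on $K_{2,p}-T_{2,p}$, the contributions of the torus knot cancel, and only an abelian invariant of $K$ is left.

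\subsection{Comparison with earlier proofs}
Like~\cite{HKL}, we start from the Casson--Gordon theorem, additivity, and Litherland's satellite formula. The argument in~\cite{HKL} then selects a single non-trivial character, and so has to control a sum of invariants of $T_{2,p}$ at unknown characters. This is done by computing twisted Alexander polynomials of $T_{2,p}$, identifying them with discriminants of Witt classes, and relating discriminants to the parity of signature jumps. Proposition~\ref{average} replaces all three steps.

Borodzik, Conway and Politarczyk~\cite{BCP} reproved that the knot of Theorem 2 is not slice by computing twisted Blanchfield pairings. Conway, Kim and Politarczyk~\cite{CKP} combined these pairings with twisted polynomials of torus knots and a case analysis of metabolizers. They obtained the independence of much larger families of iterated torus knots, which we do not treat here.

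The idea of summing invariants over a subgroup of order $p$ is not new. It was used for Heegaard Floer invariants by Grigsby, Ruberman and Strle~\cite{GRS}, and for Casson--Gordon signatures by Iltgen~\cite{Il}. The closest precedent is Zhang's work~\cite{Zh} on $(2,q)$--cables of $L$--space knots in the smooth category. There, correction terms are summed over the multiples of a specially chosen element of the metabolizer so that lens space terms cancel. What we add is the observation that, if one sums over the whole group of characters, no element has to be chosen and every summand appears with the same weight. The count involved is the one familiar from the Plotkin bound for linear codes. Proving independence one prime at a time goes back to Jiang~\cite{Ji}.

\section{Cables and their two--fold branched covers}

For a knot $K$ and a positive odd integer $q$, put
$$D_q(K)=K_{2,q}-T_{2,q}.$$
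Let $\sigma_K\colon S^1\to\zz$ be the Levine--Tristram signature function, normalized to equal the mean of its one-sided limits at each point. It depends only on the image of $K$ in $\calg$, and is additive. We use two classical facts.

\begin{enumerate}
\item[(A)] The image of $D_q(K)$ in $\calg$ does not depend on $q$, and $\sigma_{D_q(K)}(\omega)=\sigma_K(\omega^2)$; see~\cite{Li1,LM2}. (The underlying reason is that $K_{2,q}$ has a Seifert matrix which is the block sum of one for $T_{2,q}$ and a matrix depending only on $K$.)
\item[(B)] For an odd prime $q$, the function $\sigma_{T_{2,q}}$ jumps exactly at the roots of unity of order $2q$; see~\cite{Li1}.
\end{enumerate}

Let $M(K)$ be the 2--fold cover of $S^3$ branched along $K$, and set $H(K)=H_1(M(K))$. This group has order $\det K=|\Delta_K(-1)|$ and carries a non-singular linking form $\lk$ with values in $\qq/\zz$. A connected sum of knots gives the orthogonal direct sum of these forms.

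Regard $T_{2,q}$ as a closed 2--braid with axis $\eta$. Then $K_{2,q}$ is the satellite obtained by replacing a tubular neighborhood of $\eta$ with the exterior of $K$. The axis has linking number two with $T_{2,q}$, so it has two lifts $\eta_1,\eta_2$ to $M(T_{2,q})$.

\begin{lemma}\label{cover}
The group $H(T_{2,q})$ is cyclic of order $q$, and each of $\eta_1$ and $\eta_2$ generates it.
\end{lemma}

\begin{proof}
The axis bounds a circle's worth of disks, each meeting the braid in two points. Each disk is covered by an annulus with boundary $\eta_1\cup\eta_2$. Two of the disks cut $S^3$ into two balls, and each ball is covered by a thickened annulus. Thus $M(T_{2,q})$ is a union of two solid tori along their boundaries, and each $\eta_j$ is parallel to their cores. It follows that $\eta_j$ generates $H(T_{2,q})$. The order is $q$ because $\Delta_{T_{2,q}}(t)=1-t+\cdots+t^{q-1}$.
\end{proof}

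\section{Casson--Gordon invariants}\label{sectioncg}

Fix an odd prime $p$. Let $\zeta=e^{2\pi i/p}$, and let $C_p\subset\cc^\times$ be the group it generates. By a {\em character} we mean an element of
$$X(K)=\Hom(H(K),C_p).$$
The trivial character is denoted $\theta$.

Let $W(\cc(t))$ be the Witt group of Hermitian forms over $\cc(t)$, for the involution that conjugates coefficients and inverts $t$. We work in the rational vector space $\calw=W(\cc(t))\otimes\qq$. For $\omega\in S^1$, the substitution $t\mapsto\omega t$ commutes with the involution, and so acts on $\calw$.

Two invariants with values in $\calw$ will appear. Each is defined by choosing a 4--manifold bounded by $r$ copies of a 3--manifold, compatibly with local coefficients, subtracting its ordinary intersection form from its twisted one, and dividing by $r$. For the $0$--surgery on $K$, with the meridian acting by $t$, the result is the abelian invariant $\alpha_K(t)$. For the 2--fold cyclic cover of the $0$--surgery, with coefficients twisted both by $t$ and by $\chi\in X(K)$, it is the Casson--Gordon invariant $\tau(K,\chi)$. The mean of the one-sided limits of the signature at $t=1$ defines a homomorphism $\calw\to\qq$, under which
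\begin{equation}\label{sig}
\alpha_K(\omega t)\longmapsto\sigma_K(\omega).
\end{equation}
See~\cite{CG,Li2} for these constructions. All that we need to know about $\tau$ is contained in three standard results.

\begin{theorem}[Casson--Gordon {\cite[Theorem 2]{CG}}]\label{cg}
If $K$ is slice, there is a subgroup $V\subset H(K)$ with $\lk(V,V)=0$ such that $\tau(K,\chi)=0$ for every $\chi\in X(K)$ that is trivial on $V$.
\end{theorem}

This includes the case $\chi=\theta$; see also~\cite[Corollary B2]{Li2}. The theorem holds for locally flat disks by the results of~\cite{FQ}.

\begin{theorem}[Gilmer~\cite{Gi}, Litherland {\cite[Corollary 1]{Li2}}]\label{add}
If $\chi\in X(K_1+K_2)$ restricts to $\chi_i\in X(K_i)$, then $\tau(K_1+K_2,\chi)=\tau(K_1,\chi_1)+\tau(K_2,\chi_2)$.
\end{theorem}

\begin{theorem}[Litherland {\cite[Corollary 2]{Li2}}]\label{sat}
Let $\eta$ be an unknot having linking number two with a knot $P$, and let $\eta_1,\eta_2$ be its lifts to $M(P)$. Let $P(K)$ be the satellite with pattern $P\subset S^3-\eta$ and companion $K$. There is an isomorphism $H(P(K))\cong H(P)$ under which, for every $\chi\in X(P)$,
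$$\tau(P(K),\chi)=\tau(P,\chi)+\alpha_K(\chi(\eta_1)t)+\alpha_K(\chi(\eta_2)t).$$
\end{theorem}

In particular, $\det K_{2,q}=\det T_{2,q}=q$.

\section{Averaging and slicing}

For any knot $K$, define
$$A_p(K)=\Big(\frac{1}{|X(K)|}\sum_{\chi\in X(K)}\tau(K,\chi)\Big)-\tau(K,\theta)\ \in\ \calw.$$
If $p$ does not divide $\det K$, then $X(K)=\{\theta\}$ and $A_p(K)=0$.

\begin{prop}\label{average}
Let $L_1,\dots,L_r$ be knots, none of whose determinants is divisible by $p^2$. If $L=L_1+\cdots+L_r$ is slice, then $A_p(L_1)+\cdots+A_p(L_r)=0$.
\end{prop}

\begin{proof}
Take $V\subset H(L)$ as in Theorem~\ref{cg}, and let $Y\subset X(L)$ be the group of all characters that are trivial on $V$. Write $\chi_i$ for the restriction of $\chi$ to $H(L_i)$. Since $\theta\in Y$, Theorems~\ref{cg} and~\ref{add} give
\begin{equation}\label{vanish}
\sum_{i=1}^r\big(\tau(L_i,\chi_i)-\tau(L_i,\theta)\big)=0\qquad\text{for all }\chi\in Y.
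\end{equation}

We claim that each restriction map $Y\to X(L_i)$ is onto. This is clear if $p\nmid\det L_i$. Otherwise $X(L_i)$ has order $p$, and it is enough to find one $\chi\in Y$ with $\chi_i\ne\theta$. Let $x$ generate the $p$--primary part of $H(L_i)$, which is $\zz/p$. The linking form of $L_i$ is non-singular and its primary parts are orthogonal, so $\lk(x,x)\neq0$. Hence $x\notin V$. By hypothesis, the $p$--primary part $H_p$ of $H(L)$ is a vector space over $\zz/p$. There is therefore a homomorphism $H_p\to C_p$ that kills $V\cap H_p$ but not $x$. Extending it trivially over the other primary parts gives the required $\chi\in Y$.

The fibers of a surjective homomorphism all have the same size. So as $\chi$ runs through $Y$, its restriction $\chi_i$ takes each value in $X(L_i)$ equally often. The average of~\eqref{vanish} over $Y$ is thus the equation $\sum_i A_p(L_i)=0$.
\end{proof}

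\begin{corollary}\label{hom}
If $\sum n_iL_i=0$ in $\calc$, where $n_i\in\zz$ and $p^2\nmid\det L_i$ for all $i$, then $\sum n_iA_p(L_i)=0$.
\end{corollary}

\begin{proof}
Applied to the slice knot $L_i-L_i$, the proposition gives $A_p(-L_i)=-A_p(L_i)$. Now apply it to the given sum, listing $\pm L_i$ as a summand $|n_i|$ times.
\end{proof}

In other words, the values of $A_p$ on knots with determinant not divisible by $p^2$ extend linearly to a homomorphism
$$A_p\colon\calc(p)\to\calw$$
on the subgroup $\calc(p)\subset\calc$ that these knots generate. We next evaluate it on cables.

\begin{definition}
A knot $K$ is {\em $p$--asymmetric} if $\alpha_K(\zeta t)\ne\alpha_K(t)$ in $\calw$.
\end{definition}

\begin{prop}\label{cable}
If $p\nmid q$, then $D_q(K)\in\calc(p)$ and $A_p(D_q(K))=0$. Also $D_p(K)\in\calc(p)$, and
\begin{equation}\label{value}
A_p(D_p(K))=\Big(\frac2p\sum_{a=0}^{p-1}\alpha_K(\zeta^at)\Big)-2\alpha_K(t).
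\end{equation}
This class is non-zero if $K$ is $p$--asymmetric.
\end{prop}

\begin{proof}
Both $K_{2,q}$ and $T_{2,q}$ have determinant $q$. This gives the first assertion, and shows that $D_p(K)\in\calc(p)$. By Theorem~\ref{sat},
$$\tau(K_{2,p},\chi)-\tau(T_{2,p},\chi)=\alpha_K(\chi(\eta_1)t)+\alpha_K(\chi(\eta_2)t).$$
By Lemma~\ref{cover}, as $\chi$ runs through the $p$ characters, each of $\chi(\eta_1)$ and $\chi(\eta_2)$ runs once through $C_p$. Averaging, and subtracting the value at $\theta$, yields~\eqref{value}. The sum in~\eqref{value} is invariant under $t\mapsto\zeta t$. So if~\eqref{value} is zero, then $\alpha_K(t)$ is invariant as well.
\end{proof}

\section{The main examples}

\begin{theorem}\label{main}
Let $K^1,K^2,\dots$ be knots, and let $q_1,q_2,\dots$ be positive odd integers such that the $q_{2i-1}$ are distinct primes, none dividing any $q_{2j}$. Then the knots
$$J_i=K^i_{2,q_{2i-1}}+T_{2,q_{2i}}-K^i_{2,q_{2i}}-T_{2,q_{2i-1}}$$
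are algebraically slice. If a finite sum $\sum n_iJ_i$ is slice and $K^j$ is $q_{2j-1}$--asymmetric, then $n_j=0$. In particular, the $J_i$ are linearly independent in $\calc$ if every $K^i$ is $q_{2i-1}$--asymmetric.
\end{theorem}

\begin{proof}
We have $J_i=D_{q_{2i-1}}(K^i)-D_{q_{2i}}(K^i)$, which is algebraically slice by (A). Put $p=q_{2j-1}$. By Proposition~\ref{cable}, all the $J_i$ lie in $\calc(p)$, with $A_p(J_i)=0$ for $i\ne j$ and $A_p(J_j)\ne0$. If $\sum n_iJ_i$ is slice, then $n_jA_p(J_j)=0$ in the rational vector space $\calw$, so $n_j=0$.
\end{proof}

In~\cite[Theorems 6.4 and 6.5]{HKL} the companions are assumed to be both $p$--deficient and $p$--independent for the relevant prime $p$. The second condition says that the $p$ Witt classes $\alpha_K(\zeta^at)$ are linearly independent. It forces $\alpha_K(\zeta t)-\alpha_K(t)$ to have infinite order, and so implies that $K$ is $p$--asymmetric. Hence Theorem~\ref{main} contains those results, and deficiency plays no role. (That the $q_i$ are odd and the primes distinct is assumed in~\cite[Section 4]{HKL}.)

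\begin{lemma}\label{trefoil}
A knot $K$ is $p$--asymmetric whenever $\sigma_K$ is not invariant under rotation by $2\pi/p$. In particular, $T_{2,3}$ is $p$--asymmetric for every odd prime $p$.
\end{lemma}

\begin{proof}
If $\alpha_K(\zeta t)=\alpha_K(t)$, then substituting $\omega t$ for $t$ and using~\eqref{sig} gives $\sigma_K(\zeta\omega)=\sigma_K(\omega)$ for all $\omega$. The number of jumps of such a function is a multiple of $p$, whereas $\sigma_{T_{2,3}}$ has exactly two jumps by (B).
\end{proof}

From now on, write $D_q$ for $D_q(T_{2,3})=T_{2,3;2,q}-T_{2,q}$. By Proposition~\ref{cable} and Lemma~\ref{trefoil}, for every odd prime $p$,
\begin{equation}\label{diag}
A_p(D_p)\ne0,\qquad\text{and}\qquad A_p(D_q)=0\ \text{ if }p\nmid q.
\end{equation}

\begin{proof}[Proof of Theorem 2]
The knot in question is $D_{13}-D_{15}$. It is algebraically slice by (A). It has infinite order because, by~\eqref{diag}, the homomorphism $A_{13}$ takes it to a non-zero element of $\calw$.
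\end{proof}

\begin{proof}[Proof of Theorems 3 and 1]
Let $q_1<q_2<\cdots$ now be the primes greater than $11$. A formal integer combination of the knots $T_{2,q_i}$ and $T_{2,3;2,q_i}$ can be rewritten uniquely as
$$J=\sum_i\big(a_iT_{2,q_i}+b_iD_{q_i}\big).$$
By (A) and (B), the signature function of $T_{2,q_i}$ jumps exactly at the roots of unity of order $2q_i$, while the $D_{q_i}$ share a single signature function, which jumps exactly at those of order $12$. These sets are pairwise disjoint. So if $J$ is algebraically slice, then every $a_i$ is zero and $\sum b_i=0$. The converse holds by (A). Thus the algebraically slice combinations are precisely the integer combinations of the knots $D_{q_n}-D_{q_1}$, $n\ge2$, which are the knots displayed in Theorem 3.

If $J$ is slice, then it is algebraically slice, so $J=\sum b_iD_{q_i}$. Applying $A_{q_j}$ and using~\eqref{diag} gives $b_j=0$ for each $j$. This proves the independence of the knots $T_{2,q_i}$ and $T_{2,3;2,q_i}$, and with it that of the $D_{q_n}-D_{q_1}$. Theorem 3 follows. Since every $q_i$ exceeds $12$, all of these classes lie in $\cala$, and Theorem 1 follows as well.
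\end{proof}

\end{document}
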